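\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{A transition formula for Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $Y$ be a nonsingular projective $3$-fold, and let $X$ be obtained by contracting a nonsingular conic bundle $E\subset Y$ to its base curve and then smoothing. We prove a closed formula for the Donaldson-Thomas invariants of $X$ in terms of those of $Y$. Over a rational base curve the formula is an infinite sum, which we show to be a rational function with no pole at the required point. The formula holds for every smoothing of such a primitive contraction of a Calabi-Yau $3$-fold with rational base and $E^3\leqslant5$, and it fails when $E^3=6$. As an application, we obtain a sum rule for BPS state counts in all genera.

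{\bf MR(2020) Subject Classification:} 14N35, 14J32

\tableofcontents

\section{Introduction}

Donaldson-Thomas invariants \cite{Th} are virtual counts of ideal sheaves of curves on a nonsingular projective $3$-fold. According to \cite{MNOP1,MNOP2} they should carry the same information as Gromov-Witten invariants, and for Calabi-Yau $3$-folds this is now a theorem of Pardon \cite{Pa}. Both kinds of invariants are constant in smooth families. One therefore wants to know how they change when a $3$-fold passes through a singular model.

Ruan \cite{Ru} posed this problem for two surgeries. The first is the flop, which was studied by Li and Ruan \cite{LR} in Gromov-Witten theory, and by Hu and Li \cite{HL}, Toda \cite{To}, Calabrese \cite{Ca} and Ke \cite{Ke} in Donaldson-Thomas theory. The second is the extremal transition, which is a crepant contraction followed by a smoothing. Unlike flops, transitions change the Hodge numbers, and they are expected to connect different families of Calabi-Yau $3$-folds. For conifold transitions, which contract only curves, the invariants of the smoothing are finite sums of suitably normalized invariants of the resolution \cite{LR,HL}.

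Less is known when a divisor is contracted. There are genus zero comparisons of quantum $D$-modules for transitions induced by toric blow-ups \cite{MS}. For contractions of a divisor to a curve, which are those of type III in Wilson's classification \cite{Wi}, a sum rule like that of the conifold appears in the physics literature \cite{BKK,KMP}. If the curve has positive genus, the divisor can be deformed away, and the rule is explained by the conifold case. If the curve is rational, the divisor survives every small deformation. The sum is then infinite, and in general divergent.

In this paper we give a meaning to this sum in Donaldson-Thomas theory, and determine when it computes the invariants of the smoothing.

Throughout this paper, $Z$ is a projective $3$-fold over $\bC$ whose singular locus is a nonsingular connected curve $C$ of genus $g$, with $K_Z|_C$ trivial. We assume that $Z$ has the local analytic equation $xy=z^2$ along $C$, except at a set $\Delta$ of $N$ points where it has the equation $xy=wz^2$. The blow-up $f:Y\to Z$ of $C$ is a crepant resolution. Its exceptional divisor $E$ is a nonsingular conic bundle over $C$ with $N$ singular fibers, and $E^3=8(1-g)-N$.

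Let $\cZ$ be a projective smoothing of $Z$ over a curve, with general fiber $X$. There are specialization maps
\[
s_*:H_2(X,\bZ)\to H_2(Z,\bZ),\qquad s^*:H^*(Z,\bQ)\to H^*(X,\bQ).
\]
We call the smoothing \emph{ordinary} if $\cZ$ has multiplicity two along $C$ and its projectivized normal cone along $C$ is nonsingular. We call $Y$ Calabi-Yau if $K_Y\cong\cO_Y$ and $H^1(\cO_Y)=0$, and we call $f$ primitive if the Picard numbers satisfy $\rho(Y)=\rho(Z)+1$.

Put $\bK=\bQ((q))$. Fix classes $\gamma_i\in H^*(Z,\bQ)$ with $\gamma_i|_C=0$, and integers $d_i\geqslant0$. Remove the contracted curves from the reduced partition function of $Y$ by setting
\[
\sum_\beta Z''_\beta\,v^\beta=
\frac{\sum_{\beta}v^\beta Z'_{DT}(Y;q|\prod_i\tilde\tau_{d_i}(f^*\gamma_i))_\beta}
{\sum_{f_*\beta=0}v^\beta Z'_{DT}(Y;q|)_\beta}.
\]
For an ample divisor $H$ on $Y$ and a class $\bar\beta\in H_2(Z,\bZ)$, define
\[
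G_{\bar\beta}(T)=\sum_{f_*\beta=\bar\beta}Z''_\beta\,T^{H\cdot\beta}\ \in\ \bK((T)).
\]
Our main result is the following.

\begin{theorem}\label{main}
Suppose that $2g-2+N>0$. Assume either that the smoothing is ordinary, or that $Y$ is Calabi-Yau and $f$ is primitive. Then $G_{\bar\beta}(T)$ is the Laurent expansion of a rational function in $\bK(T)$ which is regular at $T=1$, and
\begin{equation}\label{formula}
G_{\bar\beta}(1)=\sum_{s_*\beta'=\bar\beta}Z'_{DT}\Big(X;q\Big|\prod_i\tilde\tau_{d_i}(s^*\gamma_i)\Big)_{\beta'}.
\end{equation}
If $g\geqslant1$, then $G_{\bar\beta}$ is a Laurent polynomial.
\end{theorem}

For $g=0$ the hypothesis says that $E^3\leqslant5$. An example is a general quintic singular along a line, for which $N=9$. The hypothesis is sharp when $g=0$.

\begin{proposition}\label{failure}
Suppose that $g=0$ and $N=2$, and take no insertions. Then $G_{[C]}(T)$ is rational and regular at $T=1$, but $G_{[C]}(1)\notin\bZ((q))$. Hence \eqref{formula} fails for every smoothing of $Z$ and every $H$.
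\end{proposition}

\begin{remark}
The following count shows where the bound comes from. Suppose that $E$ is a del Pezzo surface and $N\geqslant1$. For each $n\geqslant0$ there are $2^{N-1}$ classes of sections moving in a linear system $\bP^n$. Their signed Euler characteristics form the series $2^{N-1}\sum_n(-1)^n(n+1)T^n$. This is the rational function $2^{N-1}(1+T)^{-2}$, whose value $2^{N-3}$ at $T=1$ is an integer only if $N\geqslant3$.
\end{remark}

Here is a sketch of the proof. The degeneration formula reduces Theorem \ref{main} to a comparison between a $\bP^1$-bundle over $E$ and a quadric bundle over $C$. For $g=0$ we connect them by two conifold transitions. This computes the invariants of the quadric bundle as a limit of a function on the torus $H^2(E,\bC^*)$, but along a different direction from the one given by $H$. The main point is that the limit does not depend on the direction. A direction is specified by one slope for each singular fiber. For $N=2$ the topological vertex shows that the limit is a polynomial in the two slopes. The flop formula then shows that adding further singular fibers introduces no further slopes. If $N\geqslant3$, the two initial fibers can be chosen in several ways, and so the limit is constant.

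Several ideas come from earlier work. The conifold and flop arguments are those of \cite{LR,HL,Ke}, and the triangular inversion of a degeneration formula follows \cite{MP}. For $N=0$, rationality in the fiber class on Calabi-Yau $3$-folds was proved by Buelles and Moreira \cite{BM} by wall-crossing. Physicists describe transitions by specializing the parameters of the topological vertex \cite{DGH}, and treat flopped curves as external sources \cite{KKK}. The description of quadric bundles by quadratic differentials follows \cite{DDDHP}.

Theorem \ref{main} implies a sum rule for the BPS state counts $n_{h,\beta}$ of genus $h$. Put $p=-q$, and let
\[
\Omega_\beta(p)=\sum_h(-1)^{h-1}n_{h,\beta}\,(p-2+p^{-1})^{h-1}.
\]

\begin{corollary}\label{BPS}
Suppose that $Y$ is Calabi-Yau, $f$ is primitive and $2g-2+N>0$. For $\bar\beta\neq0$, the series $\sum_{f_*\beta=\bar\beta}\Omega^Y_\beta\,T^{H\cdot\beta}$ is a rational function of $T$, regular at $T=1$, and
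\[
\sum_{s_*\beta'=\bar\beta}\Omega^X_{\beta'}=\Big(\sum_{f_*\beta=\bar\beta}\Omega^Y_\beta\,T^{H\cdot\beta}\Big)\Big|_{T=1}.
\]
\end{corollary}

By \cite{Pa}, this is also a statement about the BPS state counts of Gromov-Witten theory. The sum over the genus is taken before setting $T=1$. Our rational functions may have factors $1-p^nT^a$ in their denominators, so for $g=0$ we make no claim about a single genus.

These results do not settle Ruan's problem for all transitions. We do not treat divisors contracted to a point, and our proof needs $E$ to be nonsingular. We expect the second restriction to be unnecessary.

\begin{conjecture}
Formula \eqref{formula} holds for every smoothing of a primitive contraction of a Calabi-Yau $3$-fold which contracts a divisor $E$ with $E^3\leqslant5$ to a rational curve.
\end{conjecture}

The paper is organized as follows. Section 2 recalls the degeneration formula and the conifold and flop formulae. Section 3 studies the series attached to $E$. In Section 4 we prove Theorem \ref{main} for ordinary smoothings, and Proposition \ref{failure}. Section 5 reduces the Calabi-Yau case to the ordinary one, and Section 6 proves Corollary \ref{BPS}.

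\section{Preliminaries on Donaldson-Thomas invariants}

We refer to \cite{MNOP1,MNOP2,LW} for the definitions. We write $Z'_{DT}$ for the partition function divided by its degree zero part. Projective bundles parametrize lines.

Let $S$ be a nonsingular divisor in a nonsingular projective $3$-fold $W$, and let $k=S\cdot\beta\geqslant0$. The moduli space $I_n(W/S,\beta)$ of relative ideal sheaves has a virtual class of dimension $-K_W\cdot\beta$, and a morphism $\epsilon$ to $\Hilb^k(S)$. For a product $\tau$ of descendants, put
\[
\mathsf Z(W/S|\tau)_\beta=\frac{\sum_nq^n\epsilon_*(\tau\cap[I_n(W/S,\beta)]^{vir})}{Z_{DT}(W/S;q||)_0}\in H_*(\Hilb^k(S),\bK).
\]
Suppose that a $3$-fold degenerates to a transverse union $W_1\cup_SW_2$, with nonsingular total space, and that the classes in $\tau$ restrict to zero on $W_2$. The degeneration formula \cite{LW,MNOP2} says that its reduced partition function is
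\begin{equation}\label{deg}
\sum_{\beta_1,\beta_2}v^{\beta_1+\beta_2}q^{-k}\big\langle\mathsf Z(W_1/S|\tau)_{\beta_1},\mathsf Z(W_2/S)_{\beta_2}\big\rangle.
\end{equation}
Here $k=S\cdot\beta_1=S\cdot\beta_2$, the bracket is the intersection pairing, and curve classes are taken in the total space. We also use the standard variants with several disjoint double surfaces, and with a further relative divisor disjoint from them.

A \emph{cap} is a pair $(W,S)$ with $S$ connected and $K_W=-2S$. Its virtual dimension is $2k=\dim\Hilb^k(S)$. Hence
\[
q^{-k}\mathsf Z(W/S)_\beta=B(W)_\beta\,[\Hilb^k(S)]
\]
for some $B(W)_\beta\in\bK$. We put $B(W)=\sum_\beta B(W)_\beta v^\beta$. If $W_2$ is a cap, it enters \eqref{deg} only through these scalars.

The next lemma is the form of the results of \cite{HL,Ke} that we need.

\begin{lemma}\label{conifold}
Let $(W,S)$ be a cap. Let $W\to\bar W$ be the contraction of disjoint $(-1,-1)$-curves $C_i\subset W\setminus S$, with $\bar W$ projective. Then
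\[
B(W)=R\cdot\prod_i\mathsf M(v^{C_i}),
\]
where $\mathsf M(x)\in1+x\bK[[x]]$ is universal and $R=\sum R_\beta v^\beta$ has the following properties.
\begin{enumerate}
\item[(a)] $R$ is supported on effective classes. It has finitely many terms of bounded degree for an ample divisor on $\bar W$, and its part of degree zero is $1$.
\item[(b)] The flop $W^+$ of all the $C_i$ has the same series $R$, under the usual identification $H_2(W)=H_2(W^+)$.
\item[(c)] Suppose that $(\bar W,S)$ deforms to a cap $(W',S')$ in a projective family over a curve. Grade curve classes by their degrees for a collection of line bundles on the family, some combination of which is relatively ample. Then $R$ and $B(W')$ give the same graded series.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde W$ be the blow-up of the nodes of $\bar W$, with exceptional quadrics $D_i$. It is also the blow-up of $W$ along the $C_i$, and of $W^+$ along the flopped curves.

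Degenerate $W$ to the union of $\tilde W$ and copies of $\bP(\cO(-1)^2\oplus\cO)$ glued along the $D_i$. On such a copy, a class with $D_i\cdot\beta=k$ has virtual dimension $3k$. Its push-forward to $\Hilb^k(D_i)$ therefore vanishes unless $k=0$, in which case $\beta$ is a multiple of $C_i$. This gives the factorization. The series $R$ collects the relative invariants of $\tilde W$ in classes of degree zero on every $D_i$. This description proves (b). If $A$ is ample on $\bar W$, then $A-\varepsilon\sum D_i$ is ample on $\tilde W$, and (a) follows.

For (c), make a base change so that the family has the equation $\sum x_j^2=t^{2b}$ at each node, and blow up the singular point $b$ times. The central fiber becomes $\tilde W$ with a chain attached to each $D_i$. The chain consists of $b-1$ quadric cones blown up at the vertex, followed by a nonsingular quadric $3$-fold. On the last component the virtual dimension is $3k$, so only the zero class contributes. On the preceding component the class then has degree zero on the exceptional divisor, and the same argument applies. By induction only $\tilde W$ contributes.
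\end{proof}

\section{The local series}

Let $\pi:E\to C$ be a nonsingular conic bundle with fiber class $F$ and singular fibers $\ell_i+\ell_i'$, $1\leqslant i\leqslant N$. Let $P=\bP(K_E\oplus\cO_E)$. Its zero section $E_0$ has normal bundle $K_E$, and we identify the section at infinity with $E$. Then $(P,E)$ is a cap. A class in $H_2(P,\bZ)$ is determined by its image $\alpha\in H_2(E,\bZ)$ and its intersection number $k$ with $E$. Set
\[
B_{k,m}=\sum_{\alpha\cdot F=m}B(P)_{(\alpha,k)}v^\alpha,\qquad b_{k,m}=B_{k,m}/B_{0,0}.
\]
These series are supported on effective classes $\alpha$, and are invariant under deformations of $E$.

Consider the ring and the rational functions
\[
\cA=\bK[H_2(E,\bZ)]\big[(1-p^nv^F)^{-1}:n\neq0\big],\qquad r_i=\frac{1-v^{\ell_i}}{1-v^F}.
\]
We regard elements of $\cA[r_1,\dots,r_N]$ as series by expanding in powers of $v^F$. Replacing $\ell_i$ by $\ell_i'$ replaces $r_i$ by $v^{-\ell_i}(1-r_i)$, so it does not change $\cA[r_i]$.

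If $\sigma$ is the class of a section, then $\cA[r_1,\dots,r_N]$ is a localization of the polynomial ring over $\bK$ in $v^\sigma,v^F,r_1,\dots,r_N$. Setting $v^\sigma=v^F=1$ defines a homomorphism
\[
\lim:\cA[r_1,\dots,r_N]\to\bK[r_1,\dots,r_N],
\]
which sends every $v^\alpha$ to $1$. Let $\delta:H_2(E,\bZ)\to\bZ$ be a homomorphism with $\delta(F)>0$. The substitution $v^\alpha=T^{\delta(\alpha)}$ turns an element $b$ into a rational function $b^\delta(T)$ which is regular at $T=1$, and
\begin{equation}\label{slopes}
b^\delta(1)=(\lim b)\Big(\frac{\delta(\ell_1)}{\delta(F)},\dots,\frac{\delta(\ell_N)}{\delta(F)}\Big).
\end{equation}

\begin{proposition}\label{regular}
Let $g=0$ and $N\geqslant2$. Then $b_{k,m}\in\cA[r_i,r_j]$ for every pair $i\neq j$. In particular, $\lim b_{k,m}$ is a constant if $N\geqslant3$.
\end{proposition}

The second assertion follows from the first, since for $N\geqslant3$ each index is omitted by some pair. We prove the first assertion in the rest of this section.

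Conic bundles over $\bP^1$ with the same nonempty set $\Delta$ are deformation equivalent. Indeed, by choosing which components to contract, each of them is a blow-up of a Hirzebruch surface of even degree at one point over each point of $\Delta$.

\subsection{Two singular fibers}
For a partition $\lambda$, put $S_\lambda=\{i-\frac12-\lambda_i:i\geqslant1\}\subset\bZ+\frac12$. Define
\[
\{\lambda,\mu\}_x=\prod_{a\in S_\lambda,\ b\notin S_\mu}(1-p^{a-b}x),\qquad
\Sigma_i(\lambda,\nu,\mu)=\frac{\{\lambda,\nu\}_{v^{\ell_i}}\{\nu,\mu\}_{v^{\ell_i'}}}{\{\lambda,\mu\}_{v^F}},
\]
where $b$ runs over half-integers.

\begin{lemma}\label{strip}
The quotient $\Sigma_i(\lambda,\nu,\mu)/\Sigma_i(\emptyset,\emptyset,\emptyset)$ lies in $\cA[r_i]$. It is a polynomial if $\lambda=\mu=\emptyset$.
\end{lemma}

\begin{proof}
The exponent of $1-p^nx$ in $\{\lambda,\mu\}_x$ is
\[
\#\big(S_\lambda\setminus(S_\mu+n)\big)=n+\#\big((S_\mu+n)\setminus S_\lambda\big).
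\]
This is at least $\max(n,0)$, with equality if $|n|$ is large or $\lambda=\mu=\emptyset$. So $\{\lambda,\mu\}_x/\{\emptyset,\emptyset\}_x$ is a finite product of factors $1-p^nx$, in which $1-x$ occurs $\#(S_\lambda\setminus S_\mu)$ times. Now
\[
\#(S_\lambda\setminus S_\mu)\leqslant\#(S_\lambda\setminus S_\nu)+\#(S_\nu\setminus S_\mu).
\]
Thus each factor $1-v^F$ of the denominator can be paired with a factor $1-v^{\ell_i}$ or $1-v^{\ell_i'}$ of the numerator.
\end{proof}

\begin{lemma}\label{two}
Let $g=0$ and $N=2$. Then $b_{k,m}\in\cA[r_1,r_2]$, and $b_{k,0}$ is a polynomial. Moreover, for suitable section classes $\sigma,\sigma'$ and a suitable labelling of the components,
\begin{equation}\label{b01}
b_{0,1}=\frac q{(1+q)^2}\cdot\frac{v^{\sigma}(1-v^{\ell_1})(1-v^{\ell_2})+v^{\sigma'}(1-v^{\ell_1'})(1-v^{\ell_2'})}{(1-v^F)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $E$ is the toric del Pezzo surface of degree $6$. Its invariant curves $\sigma,\ell_1,\ell_1',\sigma',\ell_2',\ell_2$ correspond to the vertices
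\[
(0,-1),\ (1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1)
\]
of a hexagon. Triangulate the hexagon from the origin, and add the triangle with vertices $(1,0),(1,1),(2,1)$. This defines a toric Calabi-Yau $3$-fold $U$ containing $E$. It has one further compact invariant curve $\Gamma$, which is a $(-1,-1)$-curve meeting $E$ transversally at $\ell_1\cap\ell_1'$.

We work equivariantly for the two-dimensional torus preserving the volume form of $U$. Let $Z(U)_d$ be the part of the reduced partition function in the classes $\alpha+d\Gamma$, written as a series in $v^\alpha$. By \cite{MNOP1,ORV} it is computed by the topological vertex. The three triangles on either side of the vertical axis of the hexagon form a strip. The strip formula of \cite{IK} performs the sums over the partitions on $\ell_i$ and $\ell_i'$, and gives
\begin{equation}\label{vertex}
Z(U)_d=\sum_{\lambda,\mu}\sum_{|\nu|=d}c_{\lambda\mu\nu}\,v^{|\lambda|\sigma+|\mu|\sigma'}\,\Sigma_1(\lambda,\nu,\mu)\,\Sigma_2(\lambda^t,\emptyset,\mu^t).
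\end{equation}
Here the $c_{\lambda\mu\nu}$ depend only on $q$, and $c_{\emptyset\emptyset\emptyset}=1$.

Now degenerate $U$ to $U\cup_EP$. All fixed subschemes are supported over $E\cup\Gamma$, so the fixed loci are proper, and \eqref{deg} holds for equivariant residues, as in \cite{OP}. The class $\mathsf Z(P/E)_\beta$ is a proper push-forward of top dimension, so its coefficient is the non-equivariant one. We obtain
\begin{equation}\label{triangular}
Z(U)_d=\sum_kA_{d,k}\sum_mB_{k,m},
\end{equation}
where $A_{d,k}$ collects the relative invariants of $(U,E)$ in the classes $\alpha+d\Gamma$ with $\alpha$ effective and $d+K_E\cdot\alpha=k$. Its coefficients lie in a field $\bK'\supset\bK$ which contains the equivariant parameters.

Since $-K_E$ is ample, $A_{d,k}$ is a polynomial in $v$, it vanishes for $k>d$, and $A_{d,d}\in\bK'$. Also $A_{0,0}=1$, so that
\[
B_{0,0}=\Sigma_1(\emptyset,\emptyset,\emptyset)\,\Sigma_2(\emptyset,\emptyset,\emptyset).
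\]
The constant term of $Z(U)_d$ is the coefficient of $x^d$ in the conifold series $\prod_{n\geqslant1}(1-p^nx)^n$, which is nonzero. For $k<d$ the polynomial $A_{d,k}$ has no constant term. Hence $A_{d,d}\neq0$.

Divide \eqref{triangular} by $B_{0,0}$ and solve by induction on $d$. Only finitely many terms of \eqref{vertex} have a given degree $m=|\lambda|+|\mu|$ over $C$. Lemma \ref{strip} therefore gives the first two assertions with coefficients in $\bK'$. Applying a $\bK$-linear projection $\bK'\to\bK$ gives them over $\bK$.

Finally, take $d=0$ and $|\lambda|+|\mu|=1$ in \eqref{vertex}. In both terms $c_{\lambda\mu\emptyset}$ is the contribution $q/(1+q)^2$ of a $(-1,-1)$-curve. This yields \eqref{b01}.
\end{proof}

\subsection{Adding singular fibers}
\begin{proof}[Proof of Proposition \ref{regular}]
We may take the pair of indices to be $1,2$. Let $E\to E'$ be the contraction of $\ell_3,\dots,\ell_N$. After a deformation, we may assume that $E'$ is the del Pezzo surface of degree $6$. We use primes for the series and rings attached to $E'$. Write
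\[
\alpha=\alpha'-\sum_{i\geqslant3}j_i\ell_i,\qquad \alpha'\in H_2(E',\bZ),\quad j_i=\alpha\cdot\ell_i,
\]
and put $y_i=v^{-\ell_i}$.

Let $L$ be the divisor $E+c\cdot(\text{fiber of }P\to C)$ on $P$. For $c\gg0$ it is semiample, and contracts exactly the fibers of $E_0\to C$. Adding the pull-back of an ample divisor on $E'$, we get a contraction of exactly the $(-1,-1)$-curves $\ell_3,\dots,\ell_N\subset E_0$. Let $P^+$ be the flop. It is a cap with a morphism to $E'$, the divisor $L$ is nef on it, and $E_0$ becomes a copy of $E'$ with normal bundle $K_{E'}$. By Lemma \ref{conifold},
\begin{equation}\label{flop}
B_{k,m}=R_{k,m}\prod_{i\geqslant3}\mathsf M(y_i^{-1}),\qquad B(P^+)_{k,m}=R_{k,m}\prod_{i\geqslant3}\mathsf M(y_i),
\end{equation}
where $R$ is supported on classes which are effective on both $P$ and $P^+$. In particular $b_{k,m}=R_{k,m}/R_{0,0}$.

We first show that $b_{k,m}$ involves only finitely many monomials in the $y_i$. The preimage of $\ell_i$ in $P$ is the surface $\mathbb F_1$, whose negative section is flopped. Its transform $D_i\subset P^+$ is thus a plane. On a line in $D_i$, the divisor $D_i$ has degree $-1$ and $L$ has degree $1$. Hence $L+D_i$ is nef, and every effective class on $P^+$ satisfies
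\begin{equation}\label{bound}
j_i\geqslant-(k+cm).
\end{equation}
This bound holds for the terms of $R_{k,m}$, and the terms of $R_{0,0}$ have $j_i\geqslant0$. So it holds for the terms of $b_{k,m}$. The argument did not use that $E'$ is a del Pezzo surface, and it applies equally to the curves $\ell_i'$. Since $\alpha\cdot\ell_i'=m-j_i$, the exponents $j_i$ are also bounded above.

Next, degenerate $P^+$ to the normal cone of $E'$. This gives
\[
B(P^+)_{k,m}=\sum_{k',m'}A_{k,k',m-m'}\,B'_{k',m'},
\]
where $A_{k,k',m-m'}$ collects invariants of $P^+$ relative to $E\sqcup E'$. The classes which occur have $\alpha'$ effective and
\[
k'=k+K_{E'}\cdot\alpha'+\sum_ij_i\geqslant0.
\]
As $-K_{E'}$ is ample, there are finitely many such classes for given $k$ and $(j_i)$. For $k=0$ and $(j_i)=0$ there is only the zero class.

By Lemma \ref{two} and \eqref{bound}, it follows that $B(P^+)_{k,m}/B'_{0,0}$ is a Laurent series in the $y_i$ with coefficients in $\cA'[r_1,r_2]$. For $k=m=0$ it is a power series with constant term $1$. By \eqref{flop},
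\[
b_{k,m}\,B(P^+)_{0,0}=B(P^+)_{k,m}.
\]
So the coefficient of every monomial in the $y_i$ in $b_{k,m}$ lies in $\cA'[r_1,r_2]$. Only finitely many of them are nonzero, and therefore $b_{k,m}\in\cA[r_1,r_2]$.
\end{proof}

\section{Proof of main result}

\subsection{Quadric bundles}
Let $V=(\pi_*K_E^{-1})^\vee$. Then $E\subset\bP(V)$ is defined by a quadratic form $\mathsf q$ on $V$ with values in a line bundle $M$. Adjunction gives $M=\det V\otimes K_C^{-1}$. The discriminant of $\mathsf q$ vanishes simply on $\Delta$, so $M=K_C^2(\Delta)$. The polar form of $\mathsf q$ gives an exact sequence
\begin{equation}\label{polar}
0\to V\to V^\vee\otimes M\to\cT\to0,
\end{equation}
where $\cT$ has length one at each point of $\Delta$.

A \emph{quadric bundle extending $E$} is a hypersurface $Q\subset\bP(\cV)$, where
\[
0\to V\to\cV\xrightarrow{\ u\ }\cO_C\to0
\]
is an extension and $Q$ is defined by an $M$-valued quadratic form on $\cV$ extending $\mathsf q$. Then $E=Q\cap\{u=0\}$ and $K_Q=-2E$. So $(Q,E)$ is a cap if $Q$ is nonsingular.

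\begin{lemma}\label{quadrics}
If $2g-2+N>0$, the quadric bundles extending $E$ are parametrized by an affine bundle $\cH$ over $H^0(\cT)$ with fiber $H^0(M)$. Its general member is nonsingular.
\end{lemma}

\begin{proof}
An extension $\cV$ with a pairing $\cV\times V\to M$ extending the polar form is the pull-back of \eqref{polar} by a unique section of $\cT$. The quadratic forms inducing this pairing form a torsor under the sheaf $M$, and $H^1(M)=0$. This proves the first assertion.

Away from $\Delta$, completing the square puts the equation of $Q$ in the form $\mathsf q+\phi u^2$. Near a point of $\Delta$ the equation is $xy-wz^2+2azu+c(w)u^2$, where the constant $a$ is the value of the section of $\cT$, and then $\phi=a^2/w+c(w)$. Hence every section $\phi$ of $M(\Delta)$ occurs. This bundle has degree at least $2g$, so it is base point free. A general $\phi$ therefore has simple zeros, and has $a\neq0$ at every point of $\Delta$. The equations show that $Q$ is then nonsingular away from $E$. It is nonsingular along $E$ because $E$ is a nonsingular Cartier divisor.
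\end{proof}

For nonsingular $Q$, let $B(Q)_{k,m}$ be the sum of the $B(Q)_\beta$ over the classes with $E\cdot\beta=k$ and degree $m$ over $C$. The sum is finite because $E$ is ample over $C$. By Lemma \ref{quadrics}, it is independent of $Q$ and invariant under deformations of $E$ with $(C,\Delta)$ fixed.

\begin{proposition}\label{compare}
If $2g-2+N>0$, then $b_{k,m}\in\cA[r_1,\dots,r_N]$ and $\lim b_{k,m}=B(Q)_{k,m}$. If $g\geqslant1$, then $b_{k,m}$ is a polynomial.
\end{proposition}

\begin{proof}[Proof for $g\geqslant1$]
Choose a holomorphic $1$-form $\omega$ on $C$ with simple zeros, none of them in $\Delta$. Since $H^1(E,K_E)=H^0(C,K_C)$, it defines an extension $0\to K_E\to\cE\to\cO_E\to0$. The cap $W=\bP(\cE)$, with $E=\bP(K_E)$, is a deformation of $P$. The algebra $\bigoplus_n\pi_*\mathrm{Sym}^n\cE^\vee$ reduces modulo the equation of $E$ to $\mathrm{Sym}^\bullet V^\vee/(\mathsf q)$. It therefore defines a morphism from $W$ onto a quadric bundle $\bar W$ extending $E$.

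The contracted curves are the complete curves in the fibers of $W\setminus E\to C$. Since $K_E$ is negative on the fibers of $\pi$, they correspond to splittings of $\cE$ over components of these fibers. The extension splits over a whole fiber exactly at the zeros of $\omega$. There the normal bundle of the contracted curve is an extension of $\cO$ by $\cO(-2)$, which is nonsplit because the zero is simple. The extension also splits uniquely over each $\ell_i$ and each $\ell_i'$. These two splittings give $(-1,-1)$-curves, which are disjoint because $\omega$ does not vanish on $\Delta$.

So $W\to\bar W$ contracts disjoint $(-1,-1)$-curves, and $\bar W$ is smoothed by a general curve in $\cH$. By Lemma \ref{conifold}, $b_{k,m}=R_{k,m}$ is a polynomial, and the sum of its coefficients is $B(Q)_{k,m}$.
\end{proof}

\begin{proof}[Proof for $g=0$]
Here $N\geqslant3$. By Proposition \ref{regular} and \eqref{slopes}, it suffices to find one $\delta$ with $\delta(F)>0$ and $b_{k,m}^\delta(1)=B(Q)_{k,m}$.

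Choose homogeneous coordinates $w_1,w_2$ on $\bP^1$ such that $\Delta$ is defined by $w_1w_2\psi$, where $\psi$ has degree $N-2$. After a deformation we may assume that
\[
V=\cO(a)\oplus\cO(b)\oplus\cO(-2),\quad a+b=N-4,\qquad \mathsf q=xy-w_1w_2\psi z^2.
\]
Let $x,y,z_1,z_2,u$ be the fiber coordinates of $\cO(a)\oplus\cO(b)\oplus\cO(-1)^2\oplus\cO$. In its projectivization consider the family
\[
Q_t:\qquad xy=\psi z_1z_2,\qquad w_2z_1-w_1z_2=tu,\qquad t\in\bC.
\]
Where $tu=0$ we have $z_i=w_iz$. Thus $Q_t$ is a quadric bundle extending $E$, and $Q_0$ is obtained from $P$ by contracting $E_0$ to $C$.

Blow up the ideals $(x,z_1)$ and $(y,z_2)$ in the total space, and let $W_t$ be the fibers of the resulting family. The first ideal is principal wherever $y\neq0$ or $\psi z_2\neq0$, and the second wherever $x\neq0$ or $\psi z_1\neq0$. It follows that the blow-up changes nothing near $u=0$. The ratios $[x:z_1]=[\xi:\zeta_1]$ and $[y:z_2]=[\eta:\zeta_2]$ define a morphism from the blow-up to the nonsingular surface
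\[
S=\{\xi\eta=\psi\zeta_1\zeta_2\}
\]
in a $\bP^1\times\bP^1$-bundle over $\bP^1$. The part $u=1$ of the blow-up is the total space of $\cO(-1,0)\oplus\cO(0,-1)$ over $S$. In its fiber coordinates $e_1,e_2$ we have
\[
t=w_2\zeta_1e_1-w_1\zeta_2e_2.
\]
The common zeros of the two coefficients are the reduced points $w_1=\zeta_1=0$ and $w_2=\zeta_2=0$ of $S$. Hence $W_t$ is nonsingular for $t\neq0$, and $W_0$ has two nodes.

The two ideals become principal on $P$, so there is a morphism $P\to W_0$. It covers the morphism $E\to S$ given by $([x:w_1z],[y:w_2z])$, which is the blow-up of those two points. It contracts exactly the two corresponding $(-1,-1)$-curves in $E_0$. On the other hand, $Q_1$ has two nodes over each zero of $\psi$, at $x=y=z_1=0$ and at $x=y=z_2=0$. The ideals are principal elsewhere on $Q_1$, and $W_1\to Q_1$ is a small resolution. We have obtained two conifold transitions of caps,
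\[
P\to W_0\rightsquigarrow W_1,\qquad W_1\to Q_1\rightsquigarrow Q,
\]
where the last smoothing is given by a general curve in $\cH$.

Let $\delta$ be the degree for the pull-back of $\cO_S(1,1)$, so that $\delta(F)=2$. We record $\delta$ by the variable $T$. Apply Lemma \ref{conifold} to the first transition, with the grading $(k,m,\delta)$. It gives
\[
b_{k,m}R_{0,0}=R_{k,m},\qquad R_{k,m}|_{v^\alpha=T^{\delta(\alpha)}}=B(W_1)_{k,m}(T).
\]
Clear the denominator of $b_{k,m}$, which is a polynomial in $v^F$, and make the substitution. We find
\[
b_{k,m}^\delta(T)=B(W_1)_{k,m}(T)/B(W_1)_{0,0}(T).
\]
By Lemma \ref{conifold} for the second transition, the right side is a Laurent polynomial in $T$, whose value at $1$ is $B(Q)_{k,m}$.
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem \ref{main} for ordinary smoothings]
Since $K_Z|_C$ is trivial, the normal bundle of $E$ in $Y$ is $K_E$. So $Y$ degenerates to $Y\cup_EP$. The projectivized normal cone $Q$ of $C$ in $\cZ$ is a nonsingular quadric bundle extending $E$. So the blow-up of $\cZ$ along $C$ is nonsingular near the central fiber, and it degenerates $X$ to $Y\cup_EQ$. Both $P$ and $Q$ map to $C$, so the classes $\gamma_i$ vanish on them.

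Let $\tau=\prod_i\tilde\tau_{d_i}(f^*\gamma_i)$, and let $a_{\beta_1}\in\bK$ be the pairing of $\mathsf Z(Y/E|\tau)_{\beta_1}$ with the fundamental class. A nonzero effective class contracted by $f$ is negative on $E$, and so it has no relative invariants. By \eqref{deg}, the denominator in the definition of $Z''$ is therefore the image of $B_{0,0}$. Let $\delta(\alpha)=H\cdot\alpha$. The two degenerations give
\begin{equation}\label{glue}
G_{\bar\beta}(T)=\sum_{\beta_1,m}a_{\beta_1}T^{H\cdot\beta_1}\,b^\delta_{E\cdot\beta_1,m}(T)
\end{equation}
and
\[
\sum_{s_*\beta'=\bar\beta}Z'_{DT}\Big(X;q\Big|\prod_i\tilde\tau_{d_i}(s^*\gamma_i)\Big)_{\beta'}=\sum_{\beta_1,m}a_{\beta_1}B(Q)_{E\cdot\beta_1,m}.
\]
Both sums run over $m\geqslant0$ and effective $\beta_1$ with $E\cdot\beta_1\geqslant0$ and $f_*\beta_1+m[C]=\bar\beta$. They are finite, because $f^*A-\varepsilon E$ is ample when $A$ is ample on $Z$. The theorem now follows from Proposition \ref{compare} and \eqref{slopes}.
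\end{proof}

\begin{proof}[Proof of Proposition \ref{failure}]
Formula \eqref{glue} does not involve the smoothing. For $\bar\beta=[C]$, its only term with $m>0$ has $m=1$ and $\beta_1=0$. By Lemma \ref{two}, $G_{[C]}-b_{0,1}^\delta$ is a Laurent polynomial in $T$. Its coefficients lie in $\bZ((q))$, by \eqref{b01} and the integrality of the invariants of $Y$. Put $\theta_i=(H\cdot\ell_i)/(H\cdot F)$, so that $0<\theta_i<1$. Then
\[
b^\delta_{0,1}(1)=\big(\theta_1\theta_2+(1-\theta_1)(1-\theta_2)\big)\frac q{(1+q)^2}.
\]
The first factor lies strictly between $0$ and $1$, so $G_{[C]}(1)\notin\bZ((q))$. The right side of \eqref{formula} lies in $\bZ((q))$.
\end{proof}

\section{The Calabi-Yau case}

The following proposition and deformation invariance complete the proof of Theorem \ref{main}. For the deformation theory of type III contractions in general, see \cite{Gr}.

\begin{proposition}
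Suppose that $Y$ is Calabi-Yau, $f$ is primitive, $2g-2+N>0$, and $Z$ has a smoothing $X$. Then $Z$ has an ordinary smoothing. The general fibers of any two smoothings are deformation equivalent, compatibly with the specialization maps.
\end{proposition}

\begin{proof}
Let $\cT^1=\mathcal{E}xt^1(\Omega_Z,\cO_Z)$. The local equations of $Z$ give an exact sequence
\[
0\to\cT\to\cT^1\to M\to0,
\]
so $H^1(\cT^1)=0$. The tangent space $\mathbb T^1$ of the Kuranishi space $\mathrm{Def}(Z)$ fits into an exact sequence
\[
0\to H^1(T_Z)\to\mathbb T^1\to H^0(\cT^1).
\]
We show that $\mathrm{Def}(Z)$ is smooth and that the last map is onto.

Vector fields on $Z$ preserve $C$ and so lift to $Y$. Thus $f_*T_Y=T_Z$. Next, $R^1f_*T_Y(-\log E)=0$. Indeed, the restriction of $T_Y(-\log E)$ to $E$ has a filtration with quotients $\cO_E$, $K_{E/C}^{-1}$ and $\pi^*T_C\otimes I$, where $I$ is the ideal of the nodes of the fibers. After a twist by $\cO(-nE)$ with $n\geqslant0$, all three have vanishing $R^1\pi_*$, and the theorem on formal functions applies. It follows that
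\[
R^1f_*T_Y=R^1\pi_*K_E=K_C.
\]
The induced map $H^1(T_Y)\to H^1(K_E)$ is the restriction $H^{2,1}(Y)\to H^{2,1}(E)$. It is onto, because the composition $H^1(E)\to H^3(Y)\to H^3(E)$ is multiplication by $K_E$, which is an isomorphism. The Leray spectral sequence now gives
\[
h^1(T_Z)=h^1(T_Y)-g,\qquad \chi(T_Z)=\chi(T_Y)+g-1.
\]

The relative tangent complex of the smoothing is perfect, so $\chi(T_X)=\chi(T_Z)-h^0(\cT^1)$. On a Calabi-Yau $3$-fold we have $\chi(T)=\rho-h^1(T)$. Since $H^2(\cO_Z)=0$, line bundles on $Z$ extend to $X$, and by the Hodge index theorem they remain numerically independent. Hence $\rho(X)\geqslant\rho(Y)-1$. Combining these facts,
\[
h^1(T_X)=\rho(X)-\rho(Y)+1+h^1(T_Z)+h^0(\cT^1)\geqslant h^1(T_Z)+h^0(\cT^1)\geqslant\dim\mathbb T^1.
\]
By openness of versality, $\dim\mathrm{Def}(Z)\geqslant h^1(T_X)$. So equality holds throughout, $\mathrm{Def}(Z)$ is smooth, and $\mathbb T^1\to H^0(\cT^1)$ is onto. The nonsingular fibers lie over the complement of a proper analytic subset of $\mathrm{Def}(Z)$, which is connected. This proves the last assertion.

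It remains to construct an ordinary smoothing. Take an arc in $\mathrm{Def}(Z)$ whose tangent vector maps to a given element of $H^0(\cT)\subset H^0(\cT^1)$. The total space has local equations $\Phi_0+t\Phi_1+t^2\Phi_2+\cdots$ with $\Phi_1|_C=0$. So it has multiplicity two along $C$. Its projectivized normal cone is the quadric bundle
\[
\mathsf q+t\,\Phi_1^{\mathrm{lin}}+t^2\Phi_2|_C=0,
\]
where $\Phi_1^{\mathrm{lin}}$ is the linear part of $\Phi_1$ along $C$. This is a point of $\cH$ over the given element of $H^0(\cT)$. Changing the arc at second order by a vector of $\mathbb T^1$ translates this point by the image of the vector in $H^0(M)$. Hence every point of $\cH$ occurs, and by Lemma \ref{quadrics} we may choose a nonsingular one.

Only the $2$-jet of the arc matters. For a sufficiently ample embedding of $Z$, the Hilbert scheme is smooth over $\mathrm{Def}(Z)$ at the point $[Z]$. So this jet is realized by a projective family over an algebraic curve.
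\end{proof}

\section{BPS state counts}

On a Calabi-Yau $3$-fold, the series $\Omega_\beta(p)\in\bK$, and with them the BPS state counts, are defined by
\[
\sum_\beta v^\beta Z'_{DT}(q|)_\beta=\exp\Big\{\sum_{\beta\neq0}\sum_{r\geqslant1}\frac1r\,\Omega_\beta(p^r)\,v^{r\beta}\Big\};
\]
see \cite{PT,Ke}.

\begin{proof}[Proof of Corollary \ref{BPS}]
The contracted curves span a face of the cone of curves of $Y$. Dividing by their partition function therefore removes exactly the terms with $f_*\beta=0$ from the exponent. For $\bar\beta\neq0$ put
\[
\Theta_{\bar\beta}(p,T)=\sum_{f_*\beta=\bar\beta}\Omega^Y_\beta(p)\,T^{H\cdot\beta}.
\]
Then, with no insertions,
\begin{equation}\label{log}
\log\sum_{\bar\beta}v^{\bar\beta}G_{\bar\beta}(T)=\sum_{\bar\beta\neq0}\sum_{r\geqslant1}\frac1r\,\Theta_{\bar\beta}(p^r,T^r)\,v^{r\bar\beta}.
\end{equation}
The elements of $\bK(T)$ which are regular at $T=1$ form a ring. It is preserved by the substitutions $(p,T)\mapsto(p^r,T^r)$, and these commute with evaluation at $T=1$. By Theorem \ref{main}, every coefficient on the left of \eqref{log} lies in this ring. By induction on the degree of $\bar\beta$, so does every $\Theta_{\bar\beta}$.

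Now set $T=1$. By \eqref{formula}, the left side of \eqref{log} becomes
\[
\sum_{\beta'\neq0}\sum_{r\geqslant1}\frac1r\,\Omega^X_{\beta'}(p^r)\,v^{rs_*\beta'}.
\]
A second induction on the degree gives $\Theta_{\bar\beta}(p,1)=\sum_{s_*\beta'=\bar\beta}\Omega^X_{\beta'}(p)$.
\end{proof}

\begin{thebibliography}{DDDHP}

\bibitem[BKK]{BKK}Berglund, P., Katz, S., Klemm, A., Mirror symmetry and the moduli space for generic hypersurfaces in toric varieties, Nuclear Phys. B 456 (1995).

\bibitem[BM]{BM}Buelles, T.-H., Moreira, M., Weyl symmetry for curve counting invariants via spherical twists, J. Algebraic Geom. 33 (2024).

\bibitem[Ca]{Ca}Calabrese, J., Donaldson-Thomas invariants and flops, J. Reine Angew. Math. 716 (2016).

\bibitem[DDDHP]{DDDHP}Diaconescu, D.-E., Dijkgraaf, R., Donagi, R., Hofman, C., Pantev, T., Geometric transitions and integrable systems, Nuclear Phys. B 752 (2006).

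\bibitem[DGH]{DGH}Dimofte, T., Gukov, S., Hollands, L., Vortex counting and Lagrangian 3-manifolds, Lett. Math. Phys. 98 (2011).

\bibitem[Gr]{Gr}Gross, M., Connecting the web: a prognosis, in Mirror Symmetry III, Amer. Math. Soc., 1999.

\bibitem[HL]{HL}Hu, J., Li, W.-P., The Donaldson-Thomas invariants under blowups and flops, J. Differential Geom. 90 (2012).

\bibitem[IK]{IK}Iqbal, A., Kashani-Poor, A.-K., The vertex on a strip, Adv. Theor. Math. Phys. 10 (2006).

\bibitem[KMP]{KMP}Katz, S., Morrison, D., Plesser, M. R., Enhanced gauge symmetry in type II string theory, Nuclear Phys. B 477 (1996).

\bibitem[Ke]{Ke}Ke, H.-Z., A flop formula for Donaldson-Thomas invariants, arXiv:1601.02758.

\bibitem[KKK]{KKK}Kim, H.-C., Kim, M., Kim, S.-S., 5d/6d Wilson loops from blowups, J. High Energy Phys. (2021).

\bibitem[LR]{LR}Li, A.-M., Ruan, Y., Symplectic surgery and Gromov-Witten invariants of Calabi-Yau 3-folds, Invent. Math. 145 (2001).

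\bibitem[LW]{LW}Li, J., Wu, B., Good degeneration of Quot-schemes and coherent systems, Comm. Anal. Geom. 23 (2015).

\bibitem[MNOP1]{MNOP1}Maulik, D., Nekrasov, N., Okounkov, A., Pandharipande, R., Gromov-Witten theory and Donaldson-Thomas theory I, Compositio Math. 142 (2006).

\bibitem[MNOP2]{MNOP2}Maulik, D., Nekrasov, N., Okounkov, A., Pandharipande, R., Gromov-Witten theory and Donaldson-Thomas theory II, Compositio Math. 142 (2006).

\bibitem[MP]{MP}Maulik, D., Pandharipande, R., A topological view of Gromov-Witten theory, Topology 45 (2006).

\bibitem[MS]{MS}Mi, R., Shoemaker, M., Extremal transitions via quantum Serre duality, Math. Ann. 386 (2023).

\bibitem[OP]{OP}Okounkov, A., Pandharipande, R., The local Donaldson-Thomas theory of curves, Geom. Topol. 14 (2010).

\bibitem[ORV]{ORV}Okounkov, A., Reshetikhin, N., Vafa, C., Quantum Calabi-Yau and classical crystals, in The Unity of Mathematics, Progr. Math. 244, Birkh\"auser, 2006.

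\bibitem[PT]{PT}Pandharipande, R., Thomas, R. P., Curve counting via stable pairs in the derived category, Invent. Math. 178 (2009).

\bibitem[Pa]{Pa}Pardon, J., Universally counting curves in Calabi-Yau threefolds, arXiv:2308.02948.

\bibitem[Ru]{Ru}Ruan, Y., Surgery, quantum cohomology and birational geometry, Amer. Math. Soc. Transl. Ser. 2, 196 (1999).

\bibitem[Th]{Th}Thomas, R. P., A holomorphic Casson invariant for Calabi-Yau 3-folds, and bundles on K3 fibrations, J. Differential Geom. 54 (2000).

\bibitem[To]{To}Toda, Y., Curve counting theories via stable objects II: DT/ncDT flop formula, J. Reine Angew. Math. 675 (2013).

\bibitem[Wi]{Wi}Wilson, P. M. H., The K\"ahler cone on Calabi-Yau threefolds, Invent. Math. 107 (1992).

\end{thebibliography}
\end{document}
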